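# Relativistic force between kinks with double long-range tails

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a kink and an antikink whose tails decay as power laws on both sides. The force between such kinks has so far been estimated by approximations that assume slow motion. For every asymptotic speed $0\le v<1$, we prove that the field equation has an exact kink-antikink solution without radiation, and we determine the force in it. The coefficient of the force depends on the velocity and is given by a quadrature. It reduces to Manton's value at $v=0$, exceeds that value for every $v>0$, and grows as the square of the Lorentz factor. The same quadrature gives initial conditions for collisions without any minimization. For $v=0$, we also find the first correction to the force in closed form for all the symmetric $\phi^{4n}$ models with $n\ge2$.

## 1 Overview

A kink that approaches a massless vacuum has a power-law tail, and the overlap of two such tails is nonlinear at any separation. An early estimate of the resulting force appears in [1]. In [2], Manton computed its coefficient for a $\phi^8$ model from an accelerating kink ansatz. The calculation was extended to higher orders in [3] and reconsidered in [4–6]. These are approximate treatments of slow kinks. In [6], the authors asked whether power-law tails that do not overlap contribute to the force.

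Moving kinks have mainly been treated numerically. In [7, 8], initial conditions were obtained by minimizing the residual of the Lorentz contracted static equation. In [9], the cost was reduced by composing the kink profile with a function containing a few fitted parameters.

Our starting point is Chapter 4 of the thesis [10], based on [8], which concerns kinks with two long-range tails. There, Manton's formula disagreed with the simulations because of the second term in the tail expansion. For $\phi^8$, the author proposed a heuristic shift of the half-separation by $\log(2A)-1/2$. For $\phi^{12}$, no analytical correction was found, and the minimization failed at very high velocities.

Here, we obtain the force and the field profile at any speed, with error bounds (Theorem 1). The outer tails do not enter the leading force, which answers the question of [6] for these solutions. We then derive the missing corrections for slow kinks and correct the constant in the $\phi^8$ shift (Theorem 2).

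Exact multi-kink solutions are known for massive vacua [11, 12]. To our knowledge, none had been constructed for power-law tails, and the velocity dependence of the force was unknown. We borrow three ideas. Removing errors alternately near and far from the solitons follows Kadar's work on the energy-critical wave equation [13]. Solving backwards in time, with an energy adapted to the soliton velocities, follows Martel and Merle [14]. Writing the field as the kink profile of another function is the device used in [9].

We begin with the model.

## 2 Model

We consider

$$
\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V=\tfrac12w^2,\qquad w=2^{-\bar n}(1+\phi)^n(1-\phi)^{\bar n},
\tag{1}
$$

with integers $n,\bar n\ge2$. The $\phi^{4n}$ models of [10] have $\bar n=n$. We define

$$
p=\frac1{n-1},\qquad m=\frac{2n}{n-1}=2+2p,\qquad \bar m=\frac{2\bar n}{\bar n-1}.
$$

The symbol $\tilde O$ denotes an $O$-bound up to a power of the logarithm.

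The kink obeys $\phi_K'=w(\phi_K)$ with $\phi_K(0)=0$. Let $\rho=\phi_K'^2$ and $b=\phi_K''/\phi_K'=\rho'/2\rho$. The kink mass is $M=\int\rho$. We integrate $dY=d\phi/w$ by partial fractions and invert the result near $\phi=-1$. This gives a differentiable asymptotic series in $|Y|^{-p}$ and $\log|Y|$, with

$$
\rho=\Big(\frac p{|Y|}\Big)^m\big[1+\tilde O(|Y|^{-p})\big],\qquad
b=-\frac m{2Y}\big[1+\tilde O(|Y|^{-p})\big]
\tag{2}
$$

as $Y\to-\infty$. For $Y\to+\infty$, the series is in $Y^{-1/(\bar n-1)}$ and $\log Y$, with leading terms $\rho\propto Y^{-\bar m}$ and $b=-\bar m/2Y$.

Let $\Box=\partial_t^2-\partial_x^2$. Substituting $\phi=\phi_K(\Theta)$, we find $\Box\phi+V'(\phi)=\phi_K'(\Theta)\mathcal N$, where

$$
\mathcal N=\Box\Theta+b(\Theta)Q,\qquad Q=1+\Theta_t^2-\Theta_x^2.
\tag{3}
$$

We look for even fields with an antikink at $-A$ and a kink at $A$, so that the vacuum between them is $-1$. We write

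$$
y=|x|-A,\qquad r=\sqrt{1+y^2},\qquad \gamma=(1-v^2)^{-1/2}.
$$

The kinks will separate as $t\to\infty$. Time reversal gives an incoming pair.

## 3 Inter-kink force

Between distant kinks with speed $v$, the leading part of eq. (3) is obtained by replacing $b$ with $-m/2\Theta$ and $\partial_t$ with $v\partial_A$ at fixed $x$. This equation is scale invariant. We introduce

$$
R=\sqrt{A^2-v^2x^2},\qquad \vartheta=\frac1v\operatorname{artanh}\frac{vx}A,\qquad \ell=\frac{\operatorname{artanh}v}v,
$$

with limits understood at $v=0$. The kinks lie at $\vartheta=\pm\ell$, and the wave operator becomes

$$
\Box_0=v^2(\partial_R^2+R^{-1}\partial_R)-R^{-2}\partial_\vartheta^2.
$$

The function $\Theta=-RG(\vartheta)$ is a solution if

$$
G'^2=1+v^2G^2-\kappa G^m.
\tag{4}
$$

Indeed, in that case $Q=\kappa G^m$ and $\Box_0\Theta=-m\kappa G^{m-1}/2R$, so the two terms of eq. (3) cancel.

We take $G$ even and positive, with $G(\pm\ell)=0$. Its maximum $G_*$ and the constant $\kappa$ are fixed by

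$$
\ell=\int_0^1\frac{d\xi}{\sqrt{G_*^{-2}(1-\xi^m)+v^2(\xi^2-\xi^m)}},\qquad
\kappa=\frac{1+v^2G_*^2}{G_*^m}.
\tag{5}
$$

The integral increases strictly from $0$ to $\infty$ with $G_*$, so the solution is unique. We define

$$
\Theta_0=\begin{cases}-RG(\vartheta),&|x|\le A,\\ \gamma y,&|x|\ge A,\end{cases}
\qquad\qquad C_n(v)=\kappa\,(p\gamma)^m.
\tag{6}
$$

For small $s=\ell-|\vartheta|$, eq. (4) shows that $G/s$ is a convergent series in $s^p$, with

$$
G=\frac{\sinh vs}{v}-\frac{\kappa s^{m+1}}{2(m+1)}\big[1+O(s^p)\big].
$$

Since $\gamma y=-R\sinh(vs)/v$, and $R=A/\gamma$ at $y=0$, it follows that

$$
\Theta_0=\gamma y+\frac{\kappa\gamma^m}{2(m+1)}\frac{|\gamma y|^{m+1}}{A^m}\big[1+O(|y/A|^p)\big],\qquad y<0.
\tag{7}
$$

To state the errors, let $\eta=1/\operatorname{lcm}(n-1,\bar n-1)$, which equals $p$ when $\bar n=n$. We set $\delta=\eta$ for $v>0$ and $\delta=\eta^2/2$ for $v=0$.

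**Theorem 1.** *For each $0\le v<1$, eq. (1) has a global solution, even in $x$, with energy exactly $2\gamma M$ and the following properties. For large $t$, its only zeros are $x=\pm A(t)$, where $A\to\infty$, $\dot A\to v$ and*

$$
M\frac d{dt}\frac{\dot A}{\sqrt{1-\dot A^2}}=-\frac{C_n(v)}{2A^m}\big[1+\tilde O(A^{-\delta})\big].
\tag{8}
$$

*Uniformly for $|x|\le t$,*

$$
\phi=\phi_K\big(\Theta_0+r\,\tilde O(A^{-p})\big),\qquad
\phi_t=\phi_K'(\Theta_0)\big[v\,\partial_A\Theta_0|_x+\tilde O(A^{-p})\big].
\tag{9}
$$

The energy is that of two free kinks, so none is left for radiation. Dropping the errors in eq. (9) and reversing the sign of $\phi_t$ gives initial conditions for a collision.

To describe the coefficient, we use the Beta function and define

$$
J_j=\int_1^\infty\frac{\xi^j\,d\xi}{\sqrt{\xi^{2n}-1}}=\frac1{2n}B\Big(\frac{n-1-j}{2n},\frac12\Big),\qquad j<n-1.
$$

We show in section 9 that

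$$
C_n(0)=J_0^m,\qquad C_n(v)>C_n(0)\ \text{ for }v>0,\qquad \lim_{v\to1}\frac{C_n(v)}{\gamma^2}=4p^m.
\tag{10}
$$

The first value is the coefficient found in [2, 3, 10]. For $n=2$, eq. (4) is solved by $G=(\ell/\mathbf K)\operatorname{sd}(\mathbf Ks/\ell,k)$, where $\mathbf K=\mathbf K(k)$ is the complete elliptic integral. Then

$$
\operatorname{artanh}v=\sqrt{2k^2-1}\,\mathbf K,\qquad C_2(v)=k^2(1-k^2)(\gamma\mathbf K/\ell)^4.
$$

**Theorem 2.** *Let $\bar n=n$ and $v=0$. For $n=2$, the solution of Theorem 1 satisfies*

$$
M\ddot A=-\frac12\Big(\frac{J_0}{A-\Delta A}\Big)^4\big[1+\tilde O(A^{-2})\big],\qquad
\Delta A=\log\frac{2^{3/2}A}{J_0}-1.
\tag{11}
$$

*For $n\ge3$, it satisfies*

$$
M\ddot A=-\frac12\Big(\frac{J_0}A\Big)^m\Big[1+m\frac{J_1}{J_0}\Big(\frac{J_0}A\Big)^p+\tilde O(A^{-2p})\Big].
\tag{12}
$$

For $\phi^8$, we have $\Delta A\simeq\log(2A)-0.924$. This confirms the logarithm proposed in [10] and changes its constant. For $\phi^{12}$, the bracket starts as $1+4.35\,A^{-1/2}$, so the first correction still exceeds 40% at $A=100$.

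Sections 4 and 5 prove Theorem 1, and section 6 proves Theorem 2. Constants may depend on $n$, $\bar n$ and $v$.

## 4 Approximate solution

### 4.1 Variables and expansions

We work on $x\ge0$ and use $A$ as the time variable. The unknowns are $\Theta(A,y)$ and the instantaneous Lorentz factor $\Lambda(A)$. From now on, $\partial_A$ is taken at fixed $y$, and

$$
\nu\equiv\dot A^2=1-\Lambda^{-2},\qquad \partial_t=\sqrt\nu\,D,\qquad D=\partial_A-\partial_y.
$$

The left side of eq. (8) is $M\Lambda'(A)$. Writing $\Theta=\Lambda y+\Psi$ and $P=\Lambda'y+D\Psi$, we obtain the exact expressions

$$
\begin{aligned}
\mathcal N&=\nu(DP-\Lambda')+\Lambda^{-3}\Lambda'(P-\Lambda)-\Psi_{yy}+b(\Theta)Q,\\
Q&=\nu P(P-2\Lambda)-\Psi_y(2\Lambda+\Psi_y).
\end{aligned}
\tag{13}
$$

Let $c_0=C_n(v)/[M(m-1)]$. For $v>0$, we set $\mu=1$ and $T=A/v$. For $v=0$, we set $\mu=(m+1)/2$ and $T=A^\mu/(\mu\sqrt{c_0})$. In both cases, $T$ will be the leading term of $t$.

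Our domain is $-A\le y\le2(1-v)T$, with $A$ large. It has three zones as $A\to\infty$:

- the *core*, where $Y=\gamma y$ is fixed;
- the *middle*, where $y/A<0$ is fixed;
- the *back*, where $y/T>0$ is fixed.

We call a smooth function *admissible* if it has the following properties.

1. In each zone, it has an asymptotic series in $A^{-i}\log^kA$, with $i\in\delta\mathbb Z$ and coefficients smooth in the variable of that zone.
2. Where two zones meet, their series come from one joint expansion in two small variables. These are $1/|y|$ and $|y|/A$ for $y<0$, and $1/y$ and $y/T$ for $y>0$. The terms are $A^{-i}|y|^j$ times logarithms, with $j\in\eta\mathbb Z$.
3. The exponents of the small variables are bounded below, and each carries finitely many logarithms. The expansions and their remainders can be differentiated with $A\partial_A$ and $r\partial_y$.

These are the usual polyhomogeneous functions [15]. The two sets of exponents are compatible because $\eta$ and $\mu\eta$ belong to $\delta\mathbb Z$. Sums, products and derivatives of admissible functions are admissible.

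We write $f\lesssim g$ if every $(A\partial_A)^i(r\partial_y)^jf$ is bounded by a constant times $g$ times a power of $\log A$. For admissible $f$, a bound by a product of powers of $A$ and $r$ holds uniformly as soon as it holds in each zone. The reason is that the joint expansion of the quotient then has no negative exponents.

### 4.2 Form of the approximation

Let $\omega=r^{1+p}$ for $y<0$ and $\omega=1$ for $y\ge0$. We fix two smooth cutoffs. The first, $\psi(y)$, vanishes for $|y|\le1$ and equals one for $|y|\ge2$. The second, $\chi(y/A)$, vanishes for $y/A\le-2/3$ and equals one for $y/A\ge-1/3$. All our approximations have the form

$$
\begin{aligned}
\Lambda&=\gamma+\tfrac12c_0A^{1-m}+\Lambda_1,&\qquad \Lambda_1&\lesssim A^{1-m-\delta},\\
\Theta&=\gamma y+\psi\,(\Theta_0-\gamma y)+(\Lambda-\gamma)y\chi+\zeta,& \zeta&\lesssim A^{-m}r^2\omega.
\end{aligned}
\tag{14}
$$

Here, $\Lambda_1(A)$ and $\zeta$ are admissible, $\zeta(A,0)=0$, and $\zeta$ is a smooth even function of $x$ near $x=0$.

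It follows that $\Theta-\Theta_0=r\,\tilde O(A^{-p})$, and that $\Theta/y$ lies between positive constants. Taylor expansion and the tail series of $b$ then show that $b(\Theta)$ and $\mathcal N$ are admissible. We also have

$$
\Psi\lesssim A^{-m}r^{m+1}\quad(y<0),\qquad \Psi\lesssim A^{-m}r^2\quad(y>0).
\tag{15}
$$

We need the response of $\mathcal N$ to two kinds of correction.

**Changing the field.** Add an admissible $f\lesssim A^{-\sigma}r^2\omega$ to $\zeta$, with $\sigma\ge m$. The linear change of $\mathcal N$ is

$$
\Box f+2b(\Theta)(\Theta_tf_t-\Theta_xf_x)+b'(\Theta)Qf.
$$

Both $\partial_t$ and $\partial_x$ gain a factor $1/r$, since $\sqrt\nu/A=O(1/T)$. Hence, this change is $\lesssim A^{-\sigma}\omega$. The nonlinear terms have an additional factor $f/r\lesssim A^{-p}$. At leading order, the change is therefore $L_0f$ in the core, $L_-f$ in the middle and $L_+f$ in the back, where

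$$
\begin{aligned}
L_0&=-\rho^{-1}\partial_Y\,\rho\,\partial_Y,\\
L_-&=|\Theta_0|^{m/2}\Big[\Box_0+\frac{m(m+2)}{4\Theta_0^2}\Big]|\Theta_0|^{-m/2},\\
L_+&=\partial_S^2-\partial_Y^2+\frac{\bar m}Y\partial_Y.
\end{aligned}
\tag{16}
$$

The variable $S=T/\gamma-vY$ is the time in the kink's frame. On our domain, $S\ge\gamma(1-v)^2T$. The form of $L_-$ follows by linearizing $\Box_0\xi+n\xi^{2n-1}=0$, which is the scale invariant equation written for $\xi=(p/|\Theta|)^p$.

**Changing the velocity.** Add an admissible $e(A)\lesssim A^{1-\sigma}$ to $\Lambda_1$, with $\sigma\ge m+\delta$. By eq. (15),

$$
P,\ \Psi_y,\ \Lambda'r,\ \nu r/A\lesssim1,\qquad DP,\ P/r,\ \Psi_y/r,\ \Lambda'\lesssim A^{-1}.
$$

The last four quantities are $\lesssim A^{-m}$ in the core. Now vary eq. (13).

- Each term with an undifferentiated $e$ contains one of those four quantities. It is $\lesssim A^{-\sigma}$ everywhere and of higher order in the core.
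- The other terms are bounded multiples of $\nu e''y$, $\Lambda'e'y$, $e'$ and $e'yb(\Theta)$. They are also $\lesssim A^{-\sigma}$.
- The function $\Psi$ changes by $ey(\chi-1)\lesssim A^{2-\sigma}$. This is supported in the middle and contributes $\lesssim A^{-\sigma}$.

Thus, the total change is $\lesssim A^{-\sigma}$. Its leading term in the core is $-e'\beta(Y)$, where

$$
\beta=1+v^2+2v^2Yb(Y),\qquad \int\rho\beta\,dY=M.
\tag{17}
$$

The last equality follows from $\int Y\rho'\,dY=-M$.

### 4.3 Removing the error

We show by induction on $\sigma=m,m+\delta,m+2\delta,\dots$ that there is a pair of the form (14) with

$$
\mathcal N\lesssim A^{-\sigma}\omega.
\tag{18}
$$

We start with $\Lambda_1=\zeta=0$. In the middle, the term of order $A^{-1}$ vanishes by eq. (4). The remainder is $\lesssim A^{-1-p}$ by eq. (2), and this is the size of $A^{-m}\omega$ there. In the back, $\Psi=0$ and eq. (13) gives $\mathcal N\lesssim A^{-m}$. In the core, eqs. (7) and (13) give the leading term $A^{-m}g$, with

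$$
g=L_0F+\frac{C_n(v)}{2M}\beta,\qquad F=\frac{\kappa\gamma^m}{2(m+1)}\,\psi\,|Y|^{m+1}\mathbf 1_{Y<0}.
$$

This proves eq. (18) for $\sigma=m$. Moreover, by eq. (2),

$$
\int\rho g\,dY=\lim_{Y\to-\infty}\rho F'+\frac{C_n(v)}2=-\frac{\kappa(p\gamma)^m}2+\frac{C_n(v)}2=0.
\tag{19}
$$

This cancellation is what fixes the force.

Now assume eq. (18). Let $A^{-\sigma}g$ be the core term of that order, where $g$ is a polynomial in $\log A$ with coefficients depending on $Y$. The mean $\bar g=M^{-1}\int\rho g\,dY$ is finite, since $\rho\omega$ decays as $|Y|^{-1-p}$ on the left and as $Y^{-\bar m}$ on the right. Define $e$ and $f$ by

$$
e'=A^{-\sigma}\bar g,\quad e(\infty)=0,\qquad
f_Y=\frac1\rho\int_{-\infty}^Y\rho\,(g-\bar g\beta),\quad f|_{Y=0}=0.
\tag{20}
$$

By eq. (17), the last integral also equals $-\int_Y^\infty\rho\,(g-\bar g\beta)$. Therefore, $f$ is admissible and $f\lesssim r^2\omega$ on both sides.

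We add $e$ to $\Lambda_1$ and $A^{-\sigma}\chi f$ to $\zeta$. The form (14) is preserved, because eq. (19) gives $e=0$ when $\sigma=m$. By section 4.2, eq. (18) still holds and its leading core term is removed. Hence,

$$
\mathcal N\lesssim A^{-\sigma}r^{1+p}(r/A)^\delta\quad(y<0),\qquad
\mathcal N\lesssim A^{-\sigma}(r/T)^{\delta/\mu}\quad(y>0).
\tag{21}
$$

Let $g_-$ and $g_+$ be the terms of size $A^{-\sigma}\omega$ in the middle and back. In section 8, we solve $L_\pm f_\pm=-g_\pm$, with $f_-$ even in $x$ and $f_+$ smooth across the light cone. Extended by zero to the other side of the kink, the functions $\psi f_\pm$ are admissible and obey the bounds (21) multiplied by $r^2$.

We add both to $\zeta$. This removes the two outer terms and creates only a core error $\lesssim A^{-\sigma-\delta}$. All three zones have now gained a factor $A^{-\delta}$, which completes the induction.

Finally, we sum the corrections asymptotically, using cutoffs in $A$ as in Borel's lemma. The resulting pair has the form (14) and satisfies

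$$
\mathcal N\lesssim A^{-N}\quad\text{for every }N.
\tag{22}
$$

We will also use that the bound on $\zeta$ for $y>0$ holds without logarithms. At $\sigma=m$, the source in eq. (20) tends to a constant as $Y\to+\infty$, so the leading term of $f$ is a multiple of $Y^2$. The first back correction then has no factor $\log A$, and its logarithms of $y/T$ are absorbed by $(r/T)^{\delta/\mu}$. All later corrections gain a power of $A$.

## 5 Exact solution

Let $A(t)$ solve $\dot A=\sqrt{\nu(A)}$, and set $U=\phi_K(\Theta)$, extended evenly in $x$. Then $T/t\to1$, and $\dot A/A$ is comparable to $1/t$. For large $t$, the field $U$ is smooth on the cone $|x|\le t$. By eq. (22), its residual $\mathcal R=\Box U+V'(U)$ decays faster than any power of $t$, with all derivatives.

The energy density of $U$ is $\frac12\rho(\Theta)(1+\Theta_t^2+\Theta_x^2)$. It is $O(r^{-2})$ and tends to $\gamma^2\rho(\gamma y)$ at fixed $y$. Thus, the energy inside the cone tends to $2\gamma M$.

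### 5.1 A positive weight

The linearized equation has no mass gap. We control it by dividing out the approximate solution $-U_t=-\dot A\phi_K'(\Theta)D\Theta$.

For $0\le x\le A$, we have $G'\le0$, and

$$
-D\Theta=\frac{AG-xG'}R+o(1)
$$

lies between positive constants. For $y\ge0$, the bound without logarithms gives

$$
-D\Theta=\Lambda-P=\gamma+o(1)+O(r^2/T^2).
$$

This exceeds $1/2$ for $y\le2\varepsilon T$, if $\varepsilon$ is small and $t$ is large.

Let $\Xi$ equal $-D\Theta$ for $y\le\varepsilon T$ and $\gamma$ for $y\ge2\varepsilon T$, interpolated with a cutoff in $y/T$. Then $\Xi$ is bounded away from zero, and it is bounded together with its derivatives under $A\partial_A$ and $r\partial_y$. We define

$$
h=\dot A\,\phi_K'(\Theta)\,\Xi>0,\qquad q=\frac{\Box h+V''(U)h}h,\qquad c=\dot A\,\varsigma(x/A).
$$

The function $\varsigma$ is smooth, odd, nondecreasing, and equal to one on $[1/2,\infty)$. For large $t$, we have $|c|\le(1+v)/2<1$ and

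$$
|h_x|\le Ch,\qquad |c_t|+|c_x|+\frac{|h_t+ch_x|}h\le\frac Ct,\qquad |q|\le\frac C{t^2}.
\tag{23}
$$

The bounds on $h_x$, $c_t$ and $c_x$ are immediate. For $x\ge A/2$, we have $\partial_t+c\partial_x=\dot A\partial_A$, and $A\partial_A\log h$ is bounded because $b(\Theta)=O(1/r)$ and $A\partial_A\Theta=O(r)$. For $|x|\le A/2$, both $\partial_A\log h$ and $\partial_y\log h$ are $O(1/A)$. This proves the second bound.

For the third, $h=-U_t$ when $y\le\varepsilon T$. There, $q=-\mathcal R_t/h$ decays faster than any power. When $y\ge\varepsilon T$, each derivative of $h$ gains $1/t$, and $V''(U)=O(t^{-2})$.

### 5.2 Energy estimate

Take $t_j\to\infty$. At $t=t_j$, prescribe the data $(U,U_t)$ on $|x|\le t_j$, cut off smoothly and evenly to $(1,0)$ over $t_j\le|x|\le(3-v)t_j/2$. The cutoff region has energy $O(t_j^{1-\bar m})$, so the total energy tends to $2\gamma M$. The energy bounds $\sup|\phi|$, so these data give global smooth solutions $\phi_j$.

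Inside the cone, write $\phi_j-U=\epsilon=hz$. Then

$$
\partial_t(h^2z_t)-\partial_x(h^2z_x)+qh^2z=h\mathcal S,
$$

where $\mathcal S=-\mathcal R-[V'(U+\epsilon)-V'(U)-V''(U)\epsilon]$. We define

$$
E_0=\frac{h^2z^2}{2t^2},\qquad E_1=\frac{h^2}2(z_t^2+z_x^2),\qquad E_2=h^2z_tz_x.
$$

Multiplying the equation by $z_t+cz_x$ gives

$$
\begin{aligned}
\partial_t(E_1+cE_2)-\partial_x(E_2+cE_1)={}&(z_t+cz_x)(h\mathcal S-qh^2z)+c_tE_2-c_xE_1\\
&-h(h_t+ch_x)(z_t^2-z_x^2).
\end{aligned}
$$

By eq. (23), we also have $|\partial_tE_0+\partial_x(cE_0)|\le C(E_0+E_1)/t$.

Let $\mathcal E=\int_{-t}^t(E_0+E_1+cE_2)\,dx$, which is comparable to $\int_{-t}^t(E_0+E_1)\,dx$. The boundary terms of $\dot{\mathcal E}$ at $x=\pm t$ are

$$
(1\pm c)(E_1\pm E_2)+(1\mp c)E_0\ge0.
$$

Therefore, with norms taken on $[-t,t]$ and constants independent of $j$,

$$
\dot{\mathcal E}\ge-\frac{2C_0}t\mathcal E-C\sqrt{\mathcal E}\,\|\mathcal S\|_{L^2},\qquad
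\|\epsilon\|_{H^1}\le Ct\sqrt{\mathcal E}.
\tag{24}
$$

Fix $N>\max(4,C_0)$, and suppose that $\sqrt{\mathcal E(\tau)}\le\tau^{-N}$ for $t\le\tau\le t_j$. The Sobolev inequality gives

$$
\|\mathcal S\|_{L^2}\le\|\mathcal R\|_{L^2}+C\tau^{2-2N}\le C\tau^{-N-2}.
$$

Since $\mathcal E(t_j)=0$, eq. (24) yields

$$
\sqrt{\mathcal E(t)}\le C\int_t^{t_j}(\tau/t)^{C_0}\tau^{-N-2}\,d\tau\le Ct^{-N-1}.
$$

This improves the assumption when $t\ge t_*(N)$, with $t_*(N)$ independent of $j$. By continuity, the estimate holds on all of $[t_*(N),t_j]$.

### 5.3 The limit

The energy bound makes the $\phi_j$ uniformly bounded and equicontinuous. A subsequence converges locally uniformly to a global even solution $\phi$, with energy at most $2\gamma M$. In the cone, $\epsilon=\phi-U$ decays uniformly faster than any power of $t$.

Future light rays remain in the cone. Integrating along them and passing to the limit, we find

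$$
(\partial_t\mp\partial_x)\epsilon(t,x)=\int_0^\infty\big[\mathcal R+V'(U+\epsilon)-V'(U)\big](t+\tau,x\pm\tau)\,d\tau.
$$

By induction, $\epsilon$ is smooth in the cone and all its derivatives decay faster than any power.

Consequently, the energy of $\phi$ in the cone tends to $2\gamma M$. Its conserved total energy is then exactly $2\gamma M$, and the energy outside the cone tends to zero. Since $\phi(t,\pm t)\to1$, there are eventually no zeros outside.

Inside the cone, the implicit function theorem gives exactly two zeros. They differ from $\pm A(t)$ by rapidly decaying terms, with all derivatives. Equations (8) and (9) now follow from eq. (14), and Theorem 1 is proved. ∎

## 6 Slow kinks

We now take $v=0$ and $\bar n=n$, so that $\nu$ is comparable to $A^{1-m}$. By section 5, we may work with $U$ and neglect $\mathcal R$. We define

$$
u=\tfrac12(1-U^2),\qquad u_0=u|_{x=0}.
$$

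Then $w(U)=u^n$, and $u_0$ is comparable to $A^{-p}$.

First, we relate the force to $u_0$. Multiplying the field equation by $U_y$ and integrating over $|y|\le A$ gives

$$
\Big[\frac{1-\nu}2U_y^2-V\Big]_{-A}^A=-\ddot A\int U_y^2\,dy+\int U_y\big[\nu(U_{AA}-2U_{Ay})+\ddot AU_A\big]dy.
$$

The lower endpoint contributes $u_0^{2n}/2$. The upper one equals $\frac12\rho(\Theta)(\Lambda^{-2}\Theta_y^2-1)$, which is $\tilde O(A^{1-2m})$ by eq. (15). On this interval, eq. (15) also gives

$$
U_y\lesssim r^{-m/2},\qquad U_A\lesssim r^{-m/2}(A^{-m}r+A^{-m-1}r^{m+1}),\qquad \Theta_y-1\lesssim A^{1-m}+(r/A)^m.
$$

Hence, the last integral is $\tilde O(A^{1-2m})$. Comparing $\int U_y^2\,dy$ with $\int\rho(\Theta)\Theta_y\,dy$ shows that it equals $M+\tilde O(A^{1-m})$. Thus,

$$
M\ddot A=-\tfrac12u_0^{2n}\big[1+\tilde O(A^{1-m})\big].
\tag{25}
$$

Second, we relate $u_0$ to $A$. On $0\le x\le A$, the slope $U_x$ is comparable to $(x/A)r^{-m/2}$. Near $x=0$, this follows from $G''(0)<0$ and the evenness of $\zeta$. Also, $|U_{tt}|\le C\nu r^{-m/2-1}$. Therefore,

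$$
\big|U_x^2-u^{2n}+u_0^{2n}\big|=2\Big|\int_0^xU_xU_{tt}\,dx'\Big|\le C\nu\Big(\frac xA\Big)^2r^{-m}\le C\nu U_x^2.
$$

Integrating $dx=dU/U_x$ from $x=0$ to $x=A$, we obtain

$$
I\equiv\int_{u_0}^{1/2}\frac{du}{\sqrt{1-2u}\,\sqrt{u^{2n}-u_0^{2n}}}=A\big[1+O(A^{1-m})\big].
\tag{26}
$$

To expand $I$, write $(1-2u)^{-1/2}=1+u+d(u)$, where $0\le d(u)\le Cu^2(1-2u)^{-1/2}$.

For $n\ge3$, rescaling $u$ by $u_0$ gives

$$
I=J_0u_0^{1-n}+J_1u_0^{2-n}+\tilde O(u_0^{3-n}).
$$

Solving eq. (26) for $u_0$ and substituting in eq. (25) proves eq. (12).

For $n=2$, the three terms contribute, up to $O(u_0)$,

$$
\frac{J_0}{u_0}-2,\qquad \log\frac1{u_0}-\frac12\log2,\qquad \int_0^{1/2}\frac{d(u)}{u^2}\,du=1+2\log2.
$$

The last value follows from

$$
\int_u^{1/2}\frac{du'}{u'^2\sqrt{1-2u'}}=\frac{\sqrt{1-2u}}u+\log\frac{(1+\sqrt{1-2u})^2}{2u}.
$$

Adding the three contributions, we get

$$
A=\frac{J_0}{u_0}+\log\frac{2^{3/2}}{u_0}-1+O(u_0).
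$$

Hence, $J_0/u_0=A-\Delta A+\tilde O(A^{-1})$. Equation (25) then gives eq. (11), and Theorem 2 is proved. ∎

## 7 Conclusion

We constructed exact kink-antikink solutions with double long-range tails for every speed below that of light. The field between the kinks is asymptotically self-similar, and its first integral fixes the force. Manton's law is the zero-velocity case, and it underestimates the force at every positive speed. At leading order, the outer tails affect the acceleration only through the kink mass. For slow kinks, the large explicit corrections are consistent with the slow convergence reported in [10].

The results concern large separations at fixed $v$, and we have not shown that the error constants are uniform as $v\to0$ or $v\to1$. We have not proved uniqueness or stability of the solutions, and we do not describe the collision itself. A natural application is to use eq. (9) as initial data in a search for the critical velocity of the $\phi^{12}$ model, which was left undetermined in [10].

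## 8 Appendix: The outer linear problems

We use the following consequence of the Frobenius method and variation of constants. Consider a second-order equation with a regular singular point at $s=0$ and exponents $0$ and $\alpha>0$. We allow coefficients that are convergent series in $s^\eta$ after the singular powers are factored out. Let the source have a differentiable expansion in $s^j\log^ks$, with $j\in\eta\mathbb Z$ and $j\ge a-2$, where $0<a\le\alpha$. Then every solution has an expansion of the same kind and a finite limit at $s=0$. If the limit is zero, the solution is $\tilde O(s^a)$.

It is therefore enough to find, in each zone, a homogeneous solution with the required symmetry or smoothness and a nonzero limit at the kink. Subtracting a multiple of it from a particular solution gives the required decay.

**Middle zone.** The source is a finite sum of terms $R^{\lambda-2}\log^kR\,\hat g(\vartheta)$, with $\hat g$ even. By eq. (21), $a=3+p+\delta\le m+1$. We have

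$$
L_-(R^\lambda\hat f)=R^{\lambda-2}G^{m/2}\Big[-\partial_\vartheta^2+v^2\Big(\lambda-\frac m2\Big)^2+\frac{m(m+2)}{4G^2}\Big]G^{-m/2}\hat f.
$$

The exponents for $\hat f$ at $s=\ell-\vartheta=0$ are $0$ and $m+1$. An even particular solution is obtained by integrating from $\vartheta=0$ with zero data.

The potential in the bracket is positive. Thus, for the even homogeneous solution with $\hat f(0)>0$, the function $G^{-m/2}\hat f$ increases on $[0,\ell)$. It cannot behave as $s^{m/2+1}$, so $\hat f(\ell)\ne0$, as required.

**Back zone.** With $Z=Y/S$, the source is a finite sum of terms $S^{\lambda-2}\log^kS\,\hat g(Z)$. Here, $\lambda=2-\sigma/\mu<1$ and $a=2+\delta/\mu<\bar m+1$. We have

$$
L_+(S^\lambda\hat f)=S^{\lambda-2}\Big[(Z^2-1)\hat f''+\Big(\frac{\bar m}Z-2(\lambda-1)Z\Big)\hat f'+\lambda(\lambda-1)\hat f\Big].
$$

The exponents at $Z=0$ are $0$ and $\bar m+1$. At the light cone $Z=1$, they are $0$ and $\lambda-\bar m/2<0$. Since the second is not a positive integer, every smooth source has a solution that is smooth through $Z=1$.

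The homogeneous solution that is smooth there is

$$
{}_2F_1\Big(-\frac\lambda2,\frac{1-\lambda}2;\,1-\lambda+\frac{\bar m}2;\,1-Z^2\Big).
$$

By Gauss's formula, its value at $Z=0$ is

$$
\frac{\Gamma(1-\lambda+\frac{\bar m}2)\,\Gamma(\frac{\bar m+1}2)}{\Gamma(1+\frac{\bar m-\lambda}2)\,\Gamma(\frac{1+\bar m-\lambda}2)}>0,
$$

as required.

In both zones, the action on terms with logarithms is found by differentiating the formulas for $L_\pm$ with respect to $\lambda$ at fixed $\hat f$. Solving for the highest power of the logarithm leaves sources with lower powers that vanish at least as fast at the kink. Finitely many repetitions give $f_\pm$ with the properties used in section 4.3.

## 9 Appendix: The force coefficient

Here, we prove eq. (10). At $v=0$, eq. (5) gives

$$
\kappa^{1/m}=\int_0^1\frac{d\xi}{\sqrt{1-\xi^m}}=\frac{J_0}p,
$$

so $C_n(0)=J_0^m$.

For $v>0$, define $g$ by $g^m=\kappa G^m/(1+v^2G^2)$. It increases from $0$ to $1$ as $s$ runs from $0$ to $\ell$. Equation (4) implies $vG\le\sinh vs$, and we have $dg/dG<\kappa^{1/m}$ for $G>0$. Hence,

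$$
\frac{dg}{ds}<\kappa^{1/m}\cosh(vs)\sqrt{1-g^m},\qquad 0<s<\ell.
$$

Integrating, we find $J_0/p<\kappa^{1/m}\sinh(v\ell)/v=\kappa^{1/m}\gamma$. This is the inequality $C_n(v)>C_n(0)$.

Finally, let $z=vG_*$, which diverges as $v\to1$. We multiply the integral in eq. (5) by $v$ and split it at $\xi=z^{-1/2}$. Below this point, the integrand is $(z^{-2}+\xi^2)^{-1/2}[1+O(z^{-p})]$. Above it, the integrand is $\xi^{-1}(1-\xi^{2p})^{-1/2}[1+O(z^{-1})]$. Thus,

$$
\operatorname{artanh}v=\log(2z)+p^{-1}\log2+o(1).
$$

Since $\operatorname{artanh}v=\log(2\gamma)+o(1)$, we obtain $z\sim2^{-1/p}\gamma$ and $\kappa\sim z^{-2p}\sim4\gamma^{-2p}$. Therefore, $C_n(v)\sim4p^m\gamma^2$.
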